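# Self-Avoiding Walk Bounds on the Phase Boundary and Griffiths-McCoy Singularities of the Dilute Transverse-Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the ground state of a transverse-field Ising ferromagnet on any graph, the cavity mean-field recursion is a lower bound on the magnetization. Iterating it bounds the magnetization and susceptibility from below by sums over self-avoiding walks. We apply this to the square lattice with sites occupied with probability $p$. The critical field obeys $h_c(p)\ge1.09\,Jp/p_c$ for all $p>p_c$, so its jump at the percolation threshold is strictly larger than the one-dimensional value $J$ in Harris's 1974 bound. As $p\to1$, order persists up to $\mu J$, where $\mu>2.625$ is the connective constant. Below the threshold and for $h<p\mu J$, the magnetization in a longitudinal field is at least $h_L^{\,a}$ up to a logarithmic factor, with $a=\ln(1/p)/\ln(\mu J/h)<1$. All moments of the local susceptibility of order above $a$ diverge.

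## I. Introduction

Real magnets contain vacancies. The simplest quantum model that includes them is the transverse-field Ising ferromagnet with randomly occupied sites. At zero temperature it differs from the pure model in two ways: its critical field jumps at the percolation threshold $p_c$, and its paramagnet responds singularly to a longitudinal field.

The jump was found by Harris [1]. For $p>p_c$ the sample contains an infinite path, and a path orders for $h<J$, so the height $h_M$ of the jump is at least $J$. The transition below $h_M$ was later studied by renormalization and scaling arguments [2,3]. On the square lattice, Thompson and Singh [4] estimated $h_M\simeq1.65J$ from linked cluster expansions, and Krämer, Hörmann and Schmidt [5] obtained $1.811(10)J$ by quantum Monte Carlo. To our knowledge the proven bound has remained $h_M\ge J$. Stochastic-geometric methods establish order in disordered models at weak field [6], while reflection positivity [7] does not survive dilution.

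The singular response comes from rare clusters that tunnel slowly between their two magnetized states [8,9]. It has been observed in simulations of the dilute model [5,10]. Thompson and Singh [4] found from tenth-order expansions that the magnetization behaves as a power of the longitudinal field with a continuously varying exponent, and that moments of the local susceptibility diverge.

Here we prove explicit bounds on both effects. The main one is

$$h_c(p)\ge1.09\,J\,\frac{p}{p_c}\quad(p>p_c),\qquad\text{so that}\qquad h_M\ge1.09\,J. \tag{1}$$

We also bound the Griffiths-McCoy exponent by a closed formula in $p$ and $h$.

All the results follow from one correlation inequality. It states that the cavity mean-field approximation of Ioffe and Mézard [11] always underestimates the magnetization. Dimitrova and Mézard [12] noticed that this approximation reproduces Peschel's exact surface magnetization of the chain [13], and Monthus and Garel [14] used it as an uncontrolled approximation in two and three dimensions. The walk bounds that result run opposite to Fisher's classical one [15], in which self-avoiding walks bound correlations from above.

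## II. Overview of Approach

### A. Model

The Hamiltonian is

$$\mathscr H=-J\sum_{\langle i,j\rangle}\epsilon_i\epsilon_jZ_iZ_j-h\sum_i\epsilon_iX_i-h_L\sum_i\epsilon_iZ_i, \tag{2}$$

where $Z_i=\sigma_i^z$, $X_i=\sigma^x_i$, $J,h>0$ and $h_L\ge0$. The variables $\epsilon_i$ are independent, equal to $1$ with probability $p$ and to $0$ otherwise. This agrees with the model of Ref. [4] after a spin rotation. We set $J=1$ in derivations.

Let $m_i$ be the ground-state expectation of $Z_i$ in the limit of a large box with free boundaries, with $m_i=0$ at vacancies. Writing $[\cdots]_{\rm av}$ for the disorder average, define

$$M(h_L)=[m_0]_{\rm av},\qquad h_c(p)=\sup\{h:M(0^+)>0\},\qquad h_M=\lim_{p\downarrow p_c}h_c(p).$$

The infinite-volume limit and the limit defining $h_M$ exist by Griffiths monotonicity, which is recovered below.

A *walk* always means a self-avoiding walk, and $|\gamma|$ is its number of steps. The number $c_n$ of $n$-step walks from the origin satisfies $c_n\ge\mu^n$, where $\mu=\lim c_n^{1/n}$. We use two published numerical bounds, both rigorous: $\mu>2.6256$ [16] and $p_c\ge0.556$ [17].

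### B. Method

Consider an arbitrary finite graph $G$ with

$$H=-\sum_{\langle i,j\rangle}J_{ij}Z_iZ_j-\sum_ih_iX_i-\sum_ib_iZ_i,\qquad J_{ij},b_i\ge0,\quad h_i>0.$$

By the Perron-Frobenius theorem the ground state is unique, and it is strictly positive in the $Z$ basis. In particular, its magnetizations satisfy $|m_i^G|<1$.

**Theorem 1.** *For every site $s$, with $G\setminus s$ the graph obtained by deleting $s$,*

$$\frac{m_s^G}{\sqrt{1-(m_s^G)^2}}\ \ge\ \frac1{h_s}\Big(b_s+\sum_vJ_{sv}\,m_v^{G\setminus s}\Big). \tag{3}$$

Equality holds at the end of a chain with a longitudinal field at its other end [12,13], so the coefficient on the right cannot be increased.

*Proof.* Drop the index $s$ from $X_s,Z_s,h_s$. Put $\Phi=b_s+\sum_vJ_{sv}Z_v$ and

$$H(g)=H_{G\setminus s}-hX-gZ\Phi,\qquad 0\le g\le1.$$

Let $\psi$ be the real normalized ground state, $E$ its energy, and $m=\langle Z\rangle$. Define $\phi=(H-E)^{-1}(Z-m)\psi$, taken orthogonal to $\psi$. First-order perturbation theory gives $dm/dg=2\langle\phi,Z\Phi\psi\rangle$.

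We need three identities:

$$\langle XZ\rangle=0,\qquad \langle\phi,XZ\psi\rangle=-\frac{1-m^2}{2h},\qquad hm=g\langle X\Phi\rangle. \tag{4}$$

The first holds because $XZ$ is real and antisymmetric. The second follows from $[H,Z]=-2hXZ$, which gives $(H-E)(Z-m)\psi=-2hXZ\psi$. The third is the expectation of $[H,XZ]=-2hZ+2gX\Phi$.

Now take two copies of the system and mark operators on the second with a prime. Following the Ginibre-Gallavotti method [18,19], use at each site the basis

$$e_{1,2}=\frac{|{++}\rangle\pm|{--}\rangle}{\sqrt2},\qquad e_{3,4}=\frac{|{+-}\rangle\pm|{-+}\rangle}{\sqrt2}.$$

Up to a factor $2$, the operator $Z_i+Z_i'$ exchanges $e_1$ and $e_2$, the operator $Z_i-Z_i'$ exchanges $e_3$ and $e_4$, and $X_i+X_i'$ exchanges $e_1$ and $e_3$. Each annihilates the other two vectors. The product $X_iX_i'$ is diagonal, with entries $1,-1,1,-1$.

Call a vector or matrix *nonnegative* if its entries in the product basis are nonnegative. Since

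$$Z_iZ_j\pm Z_i'Z_j'=\tfrac12(Z_i+Z_i')(Z_j\pm Z_j')+\tfrac12(Z_i-Z_i')(Z_j\mp Z_j'), \tag{5}$$

the matrix $-(H+H')$ is nonnegative, and so is $T_\tau=e^{-\tau(H+H'-2E)}$. The vector $\Psi=\psi\otimes\psi$ has overlap $2^{-|G|/2}$ with $\bigotimes e_1$. It is therefore a positive multiple of $\lim_{\tau\to\infty}T_\tau\bigotimes e_1$, and is nonnegative. Hence

$$u=\phi\otimes\psi-\psi\otimes\phi=\int_0^\infty T_\tau\,(Z-Z')\Psi\,d\tau$$

is nonnegative as well.

The matrices $P=\frac12(Z-Z')(\Phi+\Phi')$ and $Q=\frac12(Z+Z')(\Phi-\Phi')$ are nonnegative, with

$$P+Q=Z\Phi-Z'\Phi',\qquad P-Q=Z\Phi'-Z'\Phi .$$

Multiplication by $XX'$ only changes signs of entries. Comparing entry by entry therefore gives

$$\langle u,(P+Q)\Psi\rangle\ \ge\ \big|\langle u,XX'(P-Q)\Psi\rangle\big|. \tag{6}$$

The left side is $2\langle\phi,Z\Phi\psi\rangle=dm/dg$. By eq. (4), the quantity inside the absolute value is, for $g>0$,

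$$2\langle\phi,XZ\psi\rangle\langle X\Phi\rangle-2\langle\phi,X\Phi\psi\rangle\langle XZ\rangle=-\frac{m(1-m^2)}g .$$

Thus

$$g\,\frac{dm}{dg}\ge m(1-m^2). \tag{7}$$

This says that $m/(g\sqrt{1-m^2})$ is nondecreasing in $g$. At $g=0$ the spin $s$ decouples, with $m=0$ and $X=1$. The last identity in eq. (4) then shows that the ratio tends to $\langle\Phi\rangle_{G\setminus s}/h$ as $g\to0$. Comparing with $g=1$ proves eq. (3). ∎

The same construction gives $\partial m_s/\partial J_{ij}=\langle u,(Z_iZ_j-Z_i'Z_j')\Psi\rangle\ge0$, and likewise $\partial m_s/\partial b_j\ge0$. This is Griffiths monotonicity: magnetizations are nonnegative, and deleting sites cannot raise them.

We now take $J_{ij}=1$ and $h_i=h$, and iterate. For a walk $\gamma$, let $m_\gamma$ be the magnetization of its last site after all its earlier sites are deleted, and let $b_\gamma$ be the longitudinal field at that site. Theorem 1 reads

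$$\frac{m_\gamma}{\sqrt{1-m_\gamma^2}}\ge\frac1h\Big(b_\gamma+\sum_{\gamma'}m_{\gamma'}\Big), \tag{8}$$

where $\gamma'$ runs over the one-step extensions of $\gamma$ in $G$.

*Susceptibility.* Let $\chi_{ij}=\partial m_i/\partial b_j$ at zero longitudinal field. Apply a field at $j$ alone, divide eq. (8) by it, and send it to zero. Iteration gives

$$\chi_{ij}\ \ge\sum_{\gamma:\,i\to j}h^{-|\gamma|-1}. \tag{9}$$

*Order.* Take $b_i=h_L>0$. Let $\theta$ be a probability measure on $N$-step walks from the origin, and write $\theta(\gamma)$ for the probability of beginning with $\gamma$. For $|\gamma|<N$, Hölder's inequality gives

$$\theta(\gamma)^3=\Big(\sum_{\gamma'}\theta(\gamma')\Big)^3\le\Big(\sum_{\gamma'}\theta(\gamma')^3m_{\gamma'}^{-2}\Big)\Big(\sum_{\gamma'}m_{\gamma'}\Big)^2 .$$

Equation (8) is equivalent to $m_\gamma^{-2}\le1+h^2(h_L+\sum m_{\gamma'})^{-2}$, so

$$\theta(\gamma)^3m_\gamma^{-2}\le\theta(\gamma)^3+h^2\sum_{\gamma'}\theta(\gamma')^3m_{\gamma'}^{-2}.$$

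For $|\gamma|=N$ we use $m_\gamma^{-2}\le1+h^2/h_L^2$. Suppose that

$$\theta(\gamma)\le K\lambda^{-|\gamma|}\quad\text{for all }\gamma. \tag{10}$$

Then $\sum_{|\gamma|=n}\theta(\gamma)^3\le K^2\lambda^{-2n}$, and iteration yields

$$m_0^{-2}\le K^2\sum_{n=0}^N(h/\lambda)^{2n}+K^2(h/\lambda)^{2N}\,\frac{h^2}{h_L^2}. \tag{11}$$

Cubic energies of this kind also control the classical Ising model on trees [20].

Call a probability measure on infinite occupied walks from the origin a *$\lambda$-flow* if it obeys eq. (10) for some $K$. Let $\beta(p)$ be the supremum of those $\lambda$ for which a $\lambda$-flow exists with positive probability, or zero if there are none. This is the essential supremum of the branching number [21] of the tree of occupied walks.

If a $\lambda$-flow exists and $h<\lambda$, letting $N\to\infty$ in eq. (11) gives $m_0\ge K^{-1}\sqrt{1-h^2/\lambda^2}$ for every $h_L>0$. Hence

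$$h_c(p)\ge J\beta(p). \tag{12}$$

Harris's bound is the case in which $\theta$ is concentrated on one walk.

## III. Pure System Analysis

We begin at $p=1$, using a construction that also tolerates weak dilution. A *bridge* is a walk whose horizontal coordinates satisfy $x_0<x_k\le x_n$ for $1\le k\le n$. Any concatenation of bridges is self-avoiding, and the number of $n$-step bridges grows as $\mu^{n-o(n)}$ [22].

Fix $1<\lambda<\mu$. There are at most $(2n+1)^2$ possible endpoints. So for some large $n$ there is a set $\mathcal B$ of at least $\lambda^n$ bridges of $n$ steps with a common endpoint $(x,y)$. We may assume $y\ne0$, by starting from bridges of $n-2$ steps and appending one horizontal and one vertical step. Concatenating independent uniform elements of $\mathcal B$ gives a $\lambda$-flow with $K=\lambda^n$. Thus $h_c(1)\ge\mu J$.

For $p<1$, consider the oriented lattice generated by the steps $(x,\pm y)$. Call one of its points good if every site in the square of side $2n+1$ centred there is occupied. These events have finite range of dependence, and their probability tends to one as $p\to1$. By comparison with independent oriented percolation [23], for $p$ near one there is with positive probability an infinite oriented path of good points from the origin. Using $\mathcal B$ or its mirror image at each step of this path again gives a $\lambda$-flow. Therefore

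$$\liminf_{p\to1}h_c(p)\ge\mu J>2.625\,J. \tag{13}$$

The numerical critical field of the pure model is $3.044J$ [4].

## IV. Dilution Problem

### A. Phase Diagram

**Theorem 2.** *For all $p>p_c$ we have $\beta(p)\ge1.09\,p/p_c$. Consequently eq. (1) holds.*

We first reduce the claim to $\beta(p)\ge1.09$. We then build a flow by adding random detours to an occupied path, on a side where the sample has not been examined.

*Step 1: thinning.* A *cutset* is a finite set of occupied walks such that every infinite occupied walk from the origin begins with one of them. By the max-flow min-cut theorem [21], a $\lambda$-flow exists exactly when $\sum_{\gamma\in\Pi}\lambda^{-|\gamma|}$ is bounded away from zero over cutsets $\Pi$.

Take $p'<p$, $q=p'/p$ and $\lambda>\beta(p)$. Almost every sample at density $p$ has cutsets for which this sum is arbitrarily small. Keep each occupied site with probability $q$. The surviving walks of $\Pi$ form a cutset of the thinned sample, and their sum with $\lambda$ replaced by $q\lambda$ has conditional mean $q\sum_{\gamma\in\Pi}\lambda^{-|\gamma|}$. Hence $\beta(p')\le q\lambda$, which proves

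$$\beta(p)\ge(p/p')\,\beta(p').$$

Letting $p'\downarrow p_c$, it suffices to show $\beta(p)\ge1.09$ for every $p>p_c$. From now on $\lambda=1.09$ and $p>p_c\ge0.556$.

*Step 2: a path with an unexamined side.* With some probability $\alpha>0$, the origin is connected to infinity within the upper half-plane [24,25]. Fix a large integer $F$, and let $R=[-L,L]\times[0,L]$ with $L=2F+3$. Consider walks in $R$ from the origin, stopped on first reaching the left, top or right side. If the walk and the rectangle are both extended downward by half a lattice spacing, each such walk divides the rectangle into a left and a right part.

With probability at least $\alpha$ one of these walks is occupied. There is then a leftmost occupied one, $\Gamma$. The event that $\Gamma$ equals a given walk depends only on sites on that walk or to its left. This is the standard lowest-crossing property [24].

Let $\omega$ be a shortest walk between the ends of $\Gamma$ that uses only sites of $\Gamma$, chosen by a fixed rule. It has no *chords*: two of its sites are lattice neighbors only if they are consecutive. Since $\omega$ is occupied, it lies nowhere to the left of $\Gamma$. Given $\Gamma$, the sites strictly to the right of $\omega$, and those below $R$, are therefore independently occupied with probability $p$.

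*Step 3: faces.* Each step of $\omega$ has a unit square on its right. Successive steps have the same square exactly when $\omega$ turns right between them, and two right turns in succession would create a chord. So $\omega$ splits into one-step pieces, whose squares we call *flat* faces, and two-step pieces, whose squares we call *corner* faces. Let $f_1,\dots,f_F$ be the first $F$ faces in order.

As there are no chords, the only sites of $\omega$ on a face are those of its own piece. The other sites, two for a flat face and one for a corner face, are its *outer sites*. They lie to the right of $\omega$ or below $R$. The two edges joining them to the ends of the piece are its *rungs*. A face is *open* if its outer sites are all occupied.

Where two pieces meet, $\omega$ either goes straight or turns left. In the first case the two faces share a rung. In the second they have only that site of $\omega$ in common.

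Say that $f_j$ and $f_k$ *conflict* if they share an outer site and $|j-k|\ge2$. The square across a rung of $f_k$ contains an end of the piece of $f_k$, so if it is a face it is $f_{k\pm1}$. Counting the remaining squares at the outer sites gives two facts:

- A corner face conflicts with at most one face.
- A flat face conflicts with at most three faces. At most two of these are corner faces, because one of the three available squares contains both outer sites.

*Step 4: detours.* Choose a set of open faces, no two of which conflict. At each chosen face, replace the piece of $\omega$ by the other way around the square. If two successive chosen faces share a rung, it is traversed in both directions, and we erase both traversals.

An outer site lies on at most two chosen faces, and if it lies on two then they are successive and share a rung there. The result is thus an occupied self-avoiding walk. It meets all $F$ faces, so it has at least $F/4-1$ steps.

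Let $W_k$ be the walk produced by the first $k$ choices, ending where the $k$th piece ends. Let $\ell_k$ be the total length of the first $k$ pieces, and $d_k$ the number of flat faces chosen among them. Then $|W_k|\le\ell_k+2d_k$.

The face $f_k$ is left unchosen exactly when step number $|W_{k-1}|+1$ of the final walk is the first edge of the $k$th piece. The choices can therefore be read off in order from an initial segment $\gamma$, stopping at the first $k$ with $|W_k|\ge|\gamma|$. So $\gamma$ determines the first $k$ choices for some $k$ satisfying

$$|\gamma|\le\ell_k+2d_k. \tag{14}$$

*Step 5: random choices.* Give each open flat face the weight $w_f=0.285$, each open corner face the weight $w_f=0.32$, and all other faces weight zero. Put $z_f=\lambda^{-2}$ for flat faces and $z_f=1$ for corner faces, and define

$$t_f=z_f\exp\Big(-\sum_{f'}w_{f'}\Big),$$

where the sum runs over later faces that conflict with $f$. Step 3 gives $1+t_f\ge e^{w_f}$, because

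$$1+\lambda^{-2}e^{-0.925}>1.333>e^{0.285},\qquad 1+e^{-0.32}>1.72>e^{0.32}.$$

Go through the faces in order. Call a face *available* if it is open and conflicts with no face already chosen. Choose each available face with probability $t_f/(1+t_f)$. This defines a measure $\theta$ on walks.

Every open face is either available or in conflict with an earlier chosen face. The probability of any given first $k$ choices is therefore

$$\prod_{f\ {\rm available}}\frac1{1+t_f}\prod_{f\ {\rm chosen}}t_f\ \le\ \lambda^{-2d_k}\exp\Big(-\sum_{j\le k}w_{f_j}\Big),$$

with both products restricted to the first $k$ faces. Together with eq. (14), this gives

$$\theta(\gamma)\le\lambda^{-|\gamma|}e^{-S_k},\qquad S_k=\sum_{j\le k}w_{f_j}-\ell_k\ln\lambda. \tag{15}$$

*Step 6: averaging over the sample.* Condition on $\Gamma$. Since $\ln\lambda<0.0862$ and $p\ge0.556$, the mean contributions of a flat face and a corner face to $S_k$ are respectively

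$$0.285\,p^2-\ln\lambda>0.001,\qquad0.32\,p-2\ln\lambda>0.001 .$$

Each face shares outer sites with at most five others. The faces can thus be split into six classes, within each of which the contributions are independent and bounded. Hoeffding's inequality, applied to each class, gives $\Pr(S_k<0\mid\Gamma)\le6e^{-ck}$ for an absolute constant $c>0$.

Choose $k_0$ with $\sum_{k>k_0}6e^{-ck}\le1/2$. For $k\le k_0$ we always have $S_k\ge-2k_0\ln\lambda$. So with probability at least $\alpha/2$, eq. (15) gives eq. (10) with $K=\lambda^{2k_0}$.

Neither $K$ nor $\alpha$ depends on $F$. The event that some measure on occupied $N$-step walks obeys eq. (10) with this $K$ decreases with $N$, and it always has probability at least $\alpha/2$. On the intersection of these events, a subsequential limit of the measures is a $\lambda$-flow. Hence $\beta(p)\ge1.09$. ∎

### B. Griffiths-McCoy Singularities

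We now take $p<p_c$, so that all clusters are finite and $M(0^+)=0$. The local susceptibility studied in Ref. [4] is the diagonal element $\chi_{ii}$, which we set to zero at vacancies.

**Theorem 3.** *Let $0<p<p_c$ and $0<h<p\mu J$, and put*

$$a=\frac{\ln(1/p)}{\ln(\mu J/h)}<1. \tag{16}$$

*There is a constant $c>0$ such that, for all small $h_L>0$,*

$$M(h_L)\ge c\,h_L^{\,a}\,|\ln h_L|^{-5/2}. \tag{17}$$

*Moreover, $[\chi_{00}^k]_{\rm av}=\infty$ for every real $k>a$.*

*Proof.* Let $C_n$ be the number of occupied $n$-step walks from the origin. Then $C_n\le c_n$ and $[C_n]_{\rm av}=p^{n+1}c_n$. All these walks stay in $\Lambda_n=[-n,n]^2$.

Put $m^*=\max_{j\in\Lambda_n}m_j$. Griffiths monotonicity gives $m_\gamma\le m^*$ for $|\gamma|\le n$. Iterating eq. (8) and keeping only the field terms of the $n$-step walks, we find

$$m^*\ge(1-m^{*2})^{(n+1)/2}\,h_Lh^{-n-1}C_n .$$

For $n\ge1$, the first factor is at least $1/2$ whenever $m^{*2}\le1/(n+1)$. Therefore

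$$m^*\ge\min\Big\{\frac1{\sqrt{n+1}},\frac{h_LC_n}{2h^{n+1}}\Big\}\ge\frac{C_n}{c_n}\min\Big\{\frac1{\sqrt{n+1}},\frac{h_L\mu^n}{2h^{n+1}}\Big\}.$$

Take the least $n\ge1$ with $h_L(\mu/h)^n\ge2h$. Averaging and using translation invariance gives

$$(2n+1)^2M(h_L)\ge[m^*]_{\rm av}\ge\frac{p^{n+1}}{\sqrt{n+1}} .$$

Since $n\le1+\ln(2h/h_L)/\ln(\mu/h)$ for small $h_L$, this is eq. (17).

For the moments, second-order perturbation theory shows that the matrix $\chi_{ij}$ is positive semidefinite. Hence $\chi_{0j}\le\chi^*:=\max_{i\in\Lambda_n}\chi_{ii}$ for $j\in\Lambda_n$. Summing eq. (9) over $j$ gives $(2n+1)^2\chi^*\ge C_nh^{-n-1}$, and so

$$[\chi_{00}^k]_{\rm av}\ge(2n+1)^{-2-2k}\,h^{-k(n+1)}\,[C_n^k]_{\rm av}. \tag{18}$$

For $0<k\le1$ we have $C_n^k\ge c_n^{k-1}C_n$, so $[C_n^k]_{\rm av}\ge p^{n+1}\mu^{kn}$. The right side of eq. (18) then diverges with $n$ when $p(\mu/h)^k>1$, which is the condition $k>a$. Divergence for $k>1$ follows from that for $k=1$. ∎

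At $p=1/2$, the density examined in Ref. [4], Theorem 3 proves a nonlinear response for all $h<1.31J$. At $h=J$ it gives $a<0.72$. A single straight chain of sites, for which $\mu$ is replaced by $1$, would yield this conclusion only for $h<J/2$.

High moments diverge over a wider range. Suppose $h<\mu$, choose $\max(1,h)<\lambda<\mu$, and take the bridges $\mathcal B$ of Sec. III. With probability at least $p^{r(2n+1)^2}$, all concatenations of $r$ of them are occupied, so that $C_{rn}\ge\lambda^{rn}$. Letting $r\to\infty$ in eq. (18) shows that $[\chi_{00}^k]_{\rm av}=\infty$ whenever $kn\ln(\lambda/h)>(2n+1)^2\ln(1/p)$. Thus some moment is infinite for every $h<\mu J$.

The magnetization is also bounded above by a power. On a cluster of $n$ sites with $h_L\le1$, the Trotter formula places every entry of $e^{-\mathscr H}$ between $e^{-3n}\sinh^nh$ and $e^{3n}\cosh^nh$. Put $\rho=e^{-6}\tanh h$. Hopf's inequality [26] bounds the ratio of the two largest eigenvalues of this matrix by $(1-\rho^n)/(1+\rho^n)$, so the gap is at least $2\rho^n$. Perturbation theory then gives $\partial m_0/\partial h_L\le n\rho^{-n}$, and hence $m_0\le\min\{1,h_Ln\rho^{-n}\}$. Cluster sizes have an exponential tail for $p<p_c$ [27]. It follows that $M(h_L)=O(h_L^{a'})$ for some $a'>0$. In the range of Theorem 3, the magnetization therefore lies between two powers of $h_L$, both with exponents in $(0,1)$.

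## V. Conclusion

We have shown that the cavity mean-field recursion bounds the ground-state magnetization of any transverse-field Ising ferromagnet from below. Lower bounds on the critical field and on the magnetic response can therefore be obtained by counting self-avoiding walks, with no use of translation or reflection symmetry of the sample.

For the site-diluted square lattice, the phase boundary lies above the line $1.09\,Jp/p_c$ and reaches at least $\mu J$ as $p\to1$. In particular, the multi-critical field is strictly larger than the critical field of the chain. In the Griffiths phase we proved the nonlinear magnetization and divergent moments seen in Ref. [4] for $h<p\mu J$, with the explicit bound (16) on the exponent.

These bounds do not determine the exact values. The constant $1.09$ is well below the Monte Carlo estimate $1.81$, and Theorem 2 uses only detours around single squares on one side of one path. By eq. (12), any better lower bound on the percolation quantity $\beta(p)$ improves the phase boundary directly. Equation (16) is only an upper bound on the true Griffiths-McCoy exponent, and our argument does not cover fields between $\mu J$ and the pure critical field.
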